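# Static avalanche-size distribution to all orders around mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a pinned elastic interface jumps when its confining well is displaced. The size distribution of these static avalanches is known at tree level and to one loop. We obtain its perturbation series in closed form to all orders. The expansion is around the Brownian force model (BFM). Each term is the volume of a generalized permutohedron whose facets lie at values of the mean-field action. For a finite lattice and a small bounded perturbation we prove the formula, and the convergence of the series, without replicas. For Gaussian disorder the first two orders are a cubic and a quintic polynomial, which contain all 1- and 2-loop graphs and infinitely many higher ones. We deduce the size distribution to first order in $\zeta-\epsilon$, exactly in the dimension $d=4-\epsilon$. Its large-size correction is three times the 1-loop extrapolation. We also find the correction-to-scaling exponent of the BFM, $\omega=3\min(2,4-d)$.

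## I. Introduction: Model and Method

Magnetic domain walls, contact lines and vortex lines move by jumps. They are commonly described as elastic objects in a random potential [4]. In equilibrium at zero temperature the jumps are level crossings of the ground state, called static avalanches or shocks.

Their size distribution was computed to one loop by Le Doussal, Middleton and Wiese [2,3]. Le Doussal and Wiese rederived it from a saddle point and its fluctuation determinant [1]. They identified mean-field theory with the BFM, conjectured that the tree level is exact for that model in every $d$, and analyzed its stability near $d=4$. For $d=0$ exactness is a theorem of Carraro and Duchon [5] and Bertoin [6]. The driven version of the model is solved in any $d$ [7].

Later results on static avalanches, such as the correlations between shocks [8], remain at order $\epsilon$. The flow of the disorder correlator is known to two and three loops [9,10], where its cusp makes some graphs ambiguous. We know of no published size distribution beyond one loop.

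Here we compute every order. We cut the energy landscape into independent pieces using submodularity [11], and arrive at a Birkhoff factorization of triangular matrices. For a single degree of freedom, a loop-group factorization of shock statistics was found by Menon, following work with Srinivasan [12]. The new step is to solve the factorization explicitly by polytope volumes, for any number of sites.

Consider $N$ sites with heights $u_x\in a\mathbb Z$ and energy
$$H(u)=\tfrac12\,u\cdot Mu-h\cdot u+\sum_xV_x(u_x)+W(u).\tag{1}$$
The matrix $M$ is symmetric and positive definite, with $M_{xy}\le0$ for $x\ne y$. We write $G=M^{-1}$. The standard case is $M=m^2-\nabla^2$ and $h_x=m^2w$.

The forces $[V_x(u+a)-V_x(u)]/a$ are independent random walks. Each step is an exponential variable of mean $b=\sqrt{2\sigma a}$, minus $b$. For $a\to0$ this is the BFM, with potential correlator $R(u)=\sigma|u|^3/6$. The starting values of the walks are integrated with Lebesgue measure, which is the same as averaging over $h$. This is the translation-invariant ensemble of [1].

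We take $a$ small enough that $b>aM_{xx}$, and use units with $a=1$ unless stated otherwise. The remaining disorder $W$ is a stationary random field, independent of $V$, whose average is denoted by an overline. With $\nabla_x$ the forward difference in $u_x$, we assume
$$\nabla_x\nabla_yW\le b\,\delta_{xy}-M_{xy},\qquad \|W\|:=\sup|W|<\frac b{10N}.\tag{2}$$
For $W=\sum_xW_x(u_x)$ the first condition only bounds $\nabla^2W_x$.

When $h$ increases at a velocity $f>0$, the ground state jumps by a vector $S\ge0$ at a rate that we shall find to be $(f\cdot S)\mu_W(S)$. We study
$$\Phi_W(\lambda)=\sum_{S\neq0}\mu_W(S)\,(e^{\lambda\cdot S}-1),\tag{3}$$
and write $\Phi$ and $\mu_0$ for the case $W=0$. For uniform $\lambda$, the generating function of [1] is $Z(\lambda)=m^2[\Phi_W'(\lambda)-\Phi_W'(0)]/N$.

To state the result we need one polynomial. Let $A$ have $n$ elements, and let $z_B$ be numbers indexed by the subsets $B\subset A$, with $z_\emptyset=0$. Write $y(B)=\sum_{j\in B}y_j$. If $z$ is submodular, the polytope
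$$\{y\in\mathbb R^A:\ y(B)\le z_B\text{ for all }B,\ \ y(A)=z_A\}$$
is a generalized permutohedron. Its volume, measured after dropping one coordinate, is [13]
$$\mathrm{Vol}_A(z)=\frac1{(n-1)!}\sum_{\pi}\frac{\big[\sum_ic_{\pi(i)}(z_{\pi[i]}-z_{\pi[i-1]})\big]^{n-1}}{\prod_{i<n}(c_{\pi(i)}-c_{\pi(i+1)})}.\tag{4}$$
The sum is over orderings $\pi$ of $A$, and $\pi[i]$ is the set of the first $i$ elements. The distinct numbers $c_j$ cancel out. We use (4) for arbitrary $z$, with three standard properties:

- **(V1)** Every monomial involves only nested sets $B$.
- **(V2)** The volume vanishes if $z_B=z_{B\cap A'}+z_{B\setminus A'}$ for some $\emptyset\ne A'\ne A$, since the polytope is then flat.
- **(V3)** Facets are products: $\partial\mathrm{Vol}_A/\partial z_B=\mathrm{Vol}_B(z)\,\mathrm{Vol}_{A\setminus B}(z_{B\cup\,\cdot}-z_B)$ for $\emptyset\ne B\ne A$.

**Main result.** *Under (2), and for $\mathrm{Re}\,\lambda_x\le0$, one has the convergent series*
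$$\boxed{\ \Phi_W(\lambda)=\frac12\sum_{n\ge0}\frac1{n!}\,\mathrm{Vol}_{\{+,-,1,\dots,n\}}(z)\ \overline{W(u^1)\cdots W(u^n)}\,\Big|_{u^j=0}\ }\tag{5}$$
*where the $z_B$ are the commuting operators*
$$z_B=\Phi(\chi_B\lambda+\partial_B):=\sum_S\mu_0(S)\big[e^{\chi_B\lambda\cdot S}\,T_B^S-1\big].$$
*Here $T_B^S$ shifts by $S$ the arguments $u^j$ with $j\in B$. The number $\chi_B$ is $1$ if $B$ contains exactly one of $+,-$, and $0$ otherwise. The function $\Phi$ is given by the saddle-point equation (12).*

Sections II and III, with Appendix A, prove this statement. Sections IV and V use it for Gaussian disorder and in the continuum. There the series is taken term by term, as in field theory, and we do not claim convergence.

## II. Ground states and the mean-field solution

### A. Cutting the landscape

Write $H=\sum_x[V_x(u_x)+bu_x^2/2]+Q(u)$. The bracket is convex. Its slopes $v_{x,j}$, between heights $j$ and $j+1$, have independent exponential gaps of rate $\rho_x=1/b$. It will be useful to allow any rates $0<\rho_x\le1/b$ at fixed $Q$; lower rates only strengthen the confinement.

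Call $Q$ *admissible* if $\nabla_x\nabla_yQ\le0$ for all $x,y$. This holds under (2), and implies
$$H(s)+H(s')\ge H(s\vee s')+H(s\wedge s'),\tag{6}$$
where $\vee$ and $\wedge$ are the componentwise maximum and minimum. Ground states exist by the law of large numbers, and are almost surely unique.

Let $P$ be nondecreasing, let $Q'=Q-P$ also be admissible, and put $H'=H-P$. Then $u$ and $u'$ are the ground states of $H$ and $H'$ if and only if $u\le u'$ and

1. $u$ minimizes $H$ on $\{s\le u\}$;
2. on the box $[u,u']$, $u$ minimizes $H$ and $u'$ minimizes $H'$;
3. $u'$ minimizes $H'$ on $\{s\ge u'\}$.

Indeed, by condition 1 and (6), replacing $s$ by $s\vee u$ does not increase $H$. It does not increase $H'$ either, because $P$ is nondecreasing. In particular the two ground states are ordered. Likewise, by condition 3, replacing $s$ by $s\wedge u'$ increases neither energy. Both minima are thus attained in the box, which proves sufficiency. Necessity is clear.

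The three conditions involve disjoint sets of slopes. At site $x$, the slopes from $v_{x,u_x-1}$ to $v_{x,u'_x}$ have joint density
$$\rho_x^{\,u'_x-u_x+1}\,e^{\rho_xv_{x,u_x-1}}\,e^{-\rho_xv_{x,u'_x}},$$
provided they increase. Only this ordering could couple the three sets, and at the junctions it is automatic. If $u'_x>u_x$, conditions 1 and 2 give
$$v_{x,u_x-1}\le-\nabla_xQ(u-e_x)\le-\nabla_xQ(u)\le v_{x,u_x},$$
and the same holds at $u'$ with $Q'$. If $u'_x=u_x$, use conditions 1 and 3 together with $-\nabla_xQ(u-e_x)\le-\nabla_xQ'(u')$.

Hence the weight of the pair $(u,u')$ factorizes as $\psi^-_Q(u)\,K_0(u,u')\,\psi^+_{Q'}(u')$, where
$$\begin{aligned}
\psi_Q^-(u)&=\int\prod_xdv_{x,u_x-1}\,e^{\rho_xv_{x,u_x-1}}\ \mathrm{Prob}\big(u\text{ minimizes }H\text{ on }s\le u\,\big|\,v_{x,u_x-1}\big),\\
\psi_Q^+(u)&=\int\prod_x\rho_x\,dv_{x,u_x}\,e^{-\rho_xv_{x,u_x}}\ \mathrm{Prob}\big(u\text{ minimizes }H\text{ on }s\ge u\,\big|\,v_{x,u_x}\big),\\
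K_\beta(u,u')&=\int_{[u,u']}\mathbf 1\{\text{condition 2}\}\,e^{-\beta[H'(u')-H(u)]}.
\end{aligned}$$
The symbol $\int_{[u,u']}$ is the integral over the increasing slopes inside the box, each with measure $\rho_x\,dv$. Condition 2 bounds these slopes, so $K_\beta(u,u')$ is entire in $\beta$.

Adding $k\cdot u$ to $Q$ amounts to shifting the slopes, and multiplies $\psi^\pm$ by $e^{\pm\rho\cdot k}$. For $W=0$ the $\psi^\pm$ are finite, because the integrated slopes are bounded on one side. They are positive, because some configuration is the ground state and a translation only adds a linear term to $Q$. Since $|W(s)-W(u)|\le2\|W\|\sum_x|s_x-u_x|$, the potential $W$ changes them by at most a factor $e^{\pm2N\|W\|/b}$.

Summing the pair weight over $u'$, or over $u$, now gives
$$K_0\,\psi^+_{Q'}=\psi^+_Q,\qquad\psi^-_Q\,K_0=\psi^-_{Q'}.\tag{7}$$

### B. An intertwining relation

For $\mathrm{Re}\,\beta>0$ define the triangular matrix, with unit diagonal,
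$$\Gamma_Q(u,u')=\int_{[u,u']}\mathbf 1\{u\text{ minimizes }H\text{ on }[u,u']\}\,e^{-\beta[H(u')-H(u)]}.$$
It is unchanged when a linear function is added to $Q$.

In the integral for $\Gamma_Q(u,u'')$, sum over the position $u'$ of the minimum of $H'$ in $[u,u'']$. The argument of Sec. II A cuts the box at $u'$. Treating functions of $u$ as diagonal matrices, we obtain
$$\Gamma_Q\,e^{\beta P}=K_\beta\,\Gamma_{Q'}.\tag{8}$$
Every matrix element of this identity is a finite sum.

First take $P=tf\cdot u$, so that $\Gamma_{Q'}=\Gamma_Q$. Then (8) gives
$$K_\beta=\exp[t(\beta f\cdot u+\mathcal L)]$$
with $\mathcal L$ strictly triangular. For $u'\ne u$, both the volume of the integration region and the energy difference in $K_\beta$ are $O(t)$. So $\mathcal L$ does not depend on $\beta$. The derivative of (8) at $t=0$ reads
$$\beta f\cdot(u''-u)\,\Gamma(u,u'')=\sum_{u'}\mathcal L(u,u')\,\Gamma(u',u'').\tag{9}$$
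By induction, every element of $\Gamma$ is a polynomial in $1/\beta$, and
$$\Gamma=1+\Lambda/\beta+O(\beta^{-2}),\qquad\mathcal L(u,u')=f\cdot(u'-u)\,\Lambda(u,u').$$
Jumps from $u$ to $u+S$ therefore occur at the rate
$$(f\cdot S)\,\psi^-(u)\,\Lambda(u,u+S)\,\psi^+(u+S).\tag{10}$$

### C. Saddle-point equation

For $W=0$, translation invariance gives $\psi^\pm(u)\propto e^{\pm\rho\cdot(M-b)u}$. From now on we conjugate all matrices by this factor, and normalize so that $\psi^\pm=1$ when $W=0$. Then $\Lambda_0(u,u+S)=\mu_0(S)$ has the form
$$\mu_0(S)=c(S)\,e^{\rho\cdot(M-b)S}\prod_x\rho_x^{S_x},$$
with $c(S)$ independent of $\rho$. Convolution matrices commute, so (9) integrates to
$$\Gamma_0=\exp(\Lambda_0/\beta).\tag{11}$$

The first relation in (7) becomes $\sum_SS_x\mu_0(S)=\rho_x$. It holds for all rates $\rho_x=1/b+U_x$ with $-1/b<U_x\le0$. Changing $U$ multiplies $\mu_0$ by an exponential $e^{\lambda\cdot S}$. Restoring $a$, we obtain for the model with $\rho_x=1/b$
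$$\frac{\partial\Phi}{\partial\lambda_x}=\frac1b+U_x,\qquad(MU)_x+\frac{\ln(1+bU_x)-bU_x}{a}=\lambda_x.\tag{12}$$
These $\lambda$ fill an open set, so (12) determines $\Phi$.

For $a\to0$ the second equation becomes $MU-\sigma U^2=\lambda$. Up to a linear term, $\Phi$ is then the tree-level action of [1],
$$\Phi(\lambda)=\mathop{\rm ext}_U\Big[\lambda\cdot U-\tfrac12U\cdot MU+\tfrac\sigma3\sum_xU_x^3\Big].\tag{13}$$

## III. Beyond mean field: all orders

### A. Factorization

Apply (8) to the BFM with $P=t\sum_xu_x-W$, which is nondecreasing for $t\ge2\|W\|$. Call the resulting kernel $K$, and call $K^0$ the kernel for $P=t\sum_xu_x$. Dividing the two relations gives
$$\Gamma_0\,e^{-\beta W}=C_\beta\,\Gamma_W,\qquad C_\beta=(K_\beta^0)^{-1}K_\beta.\tag{14}$$
The elements of $C_\beta^{\pm1}$ are entire in $\beta$. Those of $\Gamma_W^{\pm1}$ are polynomials in $1/\beta$, and $\Gamma_W\to1$ at infinity. By Liouville's theorem, applied element by element, such a factorization is unique.

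To control infinite sums, use the norm $\|X\|=\sum_S\sup_u|X(u,u+S)|$. The sum rule of Sec. II C gives $\|\Lambda_0\|\le N/b$. Consider Laurent series $\sum_kX_k\beta^k$ with norm $\sum_k\|X_k\|(N/b)^k$. By (2) and (11),
$$\|\Gamma_0e^{-\beta W}\Gamma_0^{-1}-1\|\le e^2(e^{1/10}-1)<1.$$
In such an algebra, an element at distance less than $1$ from the identity has a canonical factorization, given by convergent Neumann series [14]. One factor and its inverse contain only nonnegative powers of $\beta$. The other factor and its inverse are $1+O(1/\beta)$.

By uniqueness these factors are $C_\beta$ and $\Gamma_W\Gamma_0^{-1}$. Thus $C_0^{\pm1}$ and $\Lambda_W$ are bounded and analytic in $W$. The same construction defines them for all complex $W$ with $\|W\|<b/10N$, admissible or not.

The matrix $K_0^0$ has bounded inverse, and its row and column sums are $e^{tN/b}$. The functions $\psi^\pm_W$ are bounded. Hence (7) gives
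$$\psi_W^+=C_0^{-1}\mathbf 1,\qquad\psi_W^-=\mathbf 1^TC_0.$$
Stationarity then implies $\overline{\psi^-_W\psi^+_W}=1$, so no further normalization is needed in (10):
$$\mu_W(S)=\overline{\psi_W^-(0)\,\Lambda_W(0,S)\,\psi_W^+(S)}.\tag{15}$$

### B. A generating functional

Define
$$\mathcal V=-(\partial_\beta C_\beta)\,C_\beta^{-1}\big|_{\beta=0},\qquad E[W]=\overline{(\mathcal V\mathbf 1)(0)}.$$
Vary $W$ in a direction $W'$, and denote the derivative by a dot. Equation (14) gives
$$-\beta\,\Gamma W'\Gamma^{-1}=C^{-1}\dot C+\dot\Gamma\,\Gamma^{-1}.$$
Its nonnegative powers of $\beta$ yield $C^{-1}\dot C=-\beta W'-[\Lambda,W']$. Therefore
$$\dot{\mathcal V}=C_0W'C_0^{-1},\qquad\ddot{\mathcal V}=-C_0\big[[\Lambda,W'],W'\big]C_0^{-1}.\tag{16}$$
The first formula identifies $E[W]$ as the mean shift of the ground-state energy. The double commutator has elements $\Lambda(u,u')[W'(u')-W'(u)]^2$.

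Add to $W$ the probe $\varepsilon_+e^{\lambda\cdot u}+\varepsilon_-e^{-\lambda\cdot u}$, with $\lambda$ imaginary. The coefficient of $\varepsilon_+\varepsilon_-$ is translation covariant. So (15) and (16) give
$$\frac{\partial^2E}{\partial\varepsilon_+\partial\varepsilon_-}\Big|_{\varepsilon_\pm=0}=-\sum_S\mu_W(S)(e^{\lambda\cdot S}-1)(e^{-\lambda\cdot S}-1)=\Phi_W(\lambda)+\Phi_W(-\lambda).\tag{17}$$

### C. Solution by polytope volumes

Each Taylor coefficient of $\mathcal V$ in $W$ has a summable kernel. It is thus determined by the case $W=\sum_jw_je^{k_j\cdot u}$, with imaginary $k_j$ and $w_j^2=0$.

Appendix A constructs polynomials $p_A(\beta;z)$ with $p_\emptyset=1$ and $p_A=\beta\,\mathrm{Vol}_A(z)+O(\beta^2)$ otherwise, such that
$$\sum_{B\subset A}\beta^{|A\setminus B|}\,e^{-z_B/\beta}\,p_B(-\beta;z)\quad\text{contains no positive power of }\beta.\tag{18}$$
Put $k_B=\sum_{j\in B}k_j$, and define an operator $\mathcal P$ by
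$$\mathcal P(\beta)\,e^{k\cdot u}=\sum_A\Big(\prod_{j\in A}w_j\Big)\,p_A(\beta;z)\,e^{(k+k_A)\cdot u},\qquad z_B=\Phi(k+k_B)-\Phi(k).$$
By (11), the coefficient of $\prod_{j\in A}w_j$ in
$$\mathcal J=e^{\beta W}\,\Gamma_0^{-1}\,\mathcal P(-\beta)\,\Gamma_0$$
is exactly the sum (18). On the other hand, (14) gives
$$C_\beta^{-1}\,\mathcal P(-\beta)=\Gamma_W\,\mathcal J\,\Gamma_0^{-1}.$$
The left side has no negative powers of $\beta$, and the right side has no positive ones. Both are therefore constant, and $C_\beta=\mathcal P(-\beta)\,C_0$.

It follows that $\mathcal V=\mathcal P'(0)$. Taking $k=0$,
$$E[W]=\sum_{n\ge1}\frac1{n!}\,\mathrm{Vol}_{\{1,\dots,n\}}\big(z_B=\Phi(\partial_B)\big)\ \overline{W(u^1)\cdots W(u^n)}\,\Big|_{u^j=0}.\tag{19}$$

### D. Avalanche measure

Insert (19) into (17). The probes become two extra elements $+$ and $-$, with wave vectors $\pm\lambda$.

Let $\mathcal U(\lambda,\lambda')$ be the resulting volume when $z_B$ takes the following values:

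- $\Phi(\lambda+\partial_B)$ if $B$ contains $+$ but not $-$;
- $\Phi(\lambda'+\partial_B)$ if $B$ contains $-$ but not $+$;
- $\Phi(\partial_B)$ otherwise.

A set of the first kind is never nested with one of the second kind. By (V1), no monomial contains both $\lambda$ and $\lambda'$. By (V2), $\mathcal U(0,0)=0$. Since $\mathcal U$ is symmetric,
$$\mathcal U(\lambda,\lambda')=\mathcal U(\lambda,0)+\mathcal U(\lambda',0).$$

Equation (17) involves $\mathcal U(\lambda,-\lambda)$. The term $\mathcal U(\lambda,0)$ contains only exponentials $e^{\lambda\cdot S}$ with $S\ge0$, and vanishes at $\lambda=0$. The term $\mathcal U(-\lambda,0)$ contains only those with $S\le0$. So $\Phi_W(\lambda)$ is generated by $\mathcal U(\lambda,0)=\frac12\mathcal U(\lambda,\lambda)$, which is (5).

The Taylor series of $\mu_W$ converges in $\ell^1$ by Sec. III A. The identity therefore extends to $\mathrm{Re}\,\lambda_x\le0$. This completes the proof.

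## IV. Gaussian disorder

### A. General formula

Let $\overline{W(u)W(u')}=\sum_xr(u_x-u'_x)$, so that the total correlator is $R(u)=\sigma|u|^3/6+r(u)$. We insert Wick's theorem into each term of (5). The result is multilinear in $r$, so $r$ itself need not be positive definite.

Number the Wick pairs $1,\dots,n$, and give the pair $\{+,-\}$ the number $0$. Say that $B$ *cuts* a pair if it contains exactly one member of it.

In a nested family, all sets that cut a given pair contain the same member. Each argument of $r$ is thus shifted in one direction only. Since $r$ is even, only $r(u)$ for $u\ge0$ enters. This is why the cusp causes no ambiguity.

Consequently we may set $z_B=\Phi_T$, where $T$ is the set of pairs cut by $B$, and
$$\Phi_T=\Phi\Big(\sum_{i\in T}\lambda_i\Big),\qquad\lambda_0=\lambda,\qquad\lambda_i=e_{x_i}\frac{\partial}{\partial u_i}\quad(i\ge1).$$
Counting the pairings gives
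$$\Phi_W(\lambda)=\Phi(\lambda)+\sum_{n\ge1}\frac1{n!}\sum_{x_1\dots x_n}\Omega_n\ r(u_1)\cdots r(u_n)\Big|_{u_i=0^+},\qquad\Omega_n=\frac{\mathrm{Vol}_{2n+2}(z)}{2^{n+1}}.\tag{20}$$

It is convenient to use the variables
$$D_T=\sum_S\mu_0(S)\prod_{i\in T}(e^{\lambda_i\cdot S}-1),\qquad\Phi_T=\sum_{\emptyset\ne T'\subset T}D_{T'}.$$
For example $D_{01}=\Phi(\lambda+\lambda_1)-\Phi(\lambda)-\Phi(\lambda_1)$.

For $n\ge1$ the polynomial $\Omega_n$ does not depend on the one-index variables $D_i$. Indeed, increasing $D_i$ adds a segment to the polytope. The volume changes in proportion to that of the projection along the segment, which merges the two members of pair $i$. The merged element does not affect $z$, so the projection is flat by (V2).

The linear term of $\Phi$ therefore drops out. For $r$ a finite sum of exponentials $e^{-q|u|}$, each term of (20) has a limit as $a\to0$, obtained by using (13).

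### B. The first two orders

Appendix B gives
$$\Omega_1=\tfrac13D_{01}^3,\tag{21}$$
$$\Omega_2=s_2s_3+s_2^2D+s_1s_2D^2+\tfrac13(s_1^2+s_2)D^3+\tfrac14s_1D^4+\tfrac1{20}D^5.\tag{22}$$
Here $D=D_{012}$, and $s_1,s_2,s_3$ are the elementary symmetric polynomials in $D_{01},D_{02},D_{12}$.

To relate this to the loop expansion, absorb $R'''(0^+)$ into $\sigma$ and write $r=\sum_{k\ge4}R_k|u|^k/k!$. A quadratic term is a Larkin force and has no effect. By (13), each $D_T$ is a sum of trees.

A term with vertices $R_{k_1},\dots,R_{k_n}$ joins $2n+1$ trees to $n$ vertices by $\sum_ik_i$ lines. It is connected by (V2), so it has $\sum_i(k_i-3)$ loops. Thus $\Omega_1,\dots,\Omega_\ell$ contain the complete $\ell$-loop result.

### C. Checks

Let $\hat G=(M-2\sigma U)^{-1}$.

*Change of $\sigma$.* For $r=\delta\sigma|u|^3/6$, Eqs. (21) and (22) give $\frac13\delta\sigma\sum_xU_x^3$ and $\frac12\delta\sigma^2\sum_{xy}U_x^2\hat G_{xy}U_y^2$. These are the first two Taylor terms of (13) in $\sigma$.

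*One loop.* For $r=R_4u^4/4!$, Eq. (21) gives
$$\delta\Phi=\tfrac12R_4\sum_xU_x^2\,(\hat G_{xx}-G_{xx}).$$
Its derivative in $\lambda$ is the 1-loop correction of [1], before the renormalization of $\sigma$ is subtracted.

*Two loops.* Appendix C extracts the renormalized cusp from (21) and (22). It agrees with the static 2-loop theory of [9], including the anomalous term that distinguishes statics from depinning.

## V. Avalanche-size distribution in fixed dimension

We now evaluate (21) without expanding in the number of loops. All results of this section are of first order in $r$. We take $M=m^2-\nabla^2$ in the continuum, with $0\le d<4$, and use units $m=\sigma=1$.

### A. Response to an exponential

For uniform $\lambda$ the saddle point is $U=\frac12(1-\sqrt{1-4\lambda})$. Define a function $\varphi$ by
$$(1-\nabla^2)Y+Y^2=q\,\delta^d(y),\qquad\varphi(q)=\frac1q\int_yY.$$
It decreases from $1$ to $0$. In $d=0$ one has $\varphi=1/(1+Y)$ with $q=Y+Y^2$. In $d=1$ the first integral of the equation gives, as in [3],
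$$\varphi=\frac2{\kappa(\kappa+1)},\qquad q=3\kappa(\kappa^2-1),\qquad\kappa\ge1.$$

Take $r'''(u)=e^{-qu}$ for $u>0$. Then $r=-q^{-3}e^{-qu}$, up to a quadratic polynomial that $\Omega_1$ annihilates.

The saddle point for the source $\lambda-q\delta^d(y)$ is $U-Y$, where $Y$ solves the equation above with squared mass $1-2U$. Rescaling $y$ gives
$$\partial_\lambda D_{01}=-\int_yY=-\frac{q\,\varphi\big(q(1-2U)^{-\epsilon/2}\big)}{1-2U}.$$
Since $d\lambda=(1-2U)\,dU$, the correction per unit volume is
$$\delta\Phi=\tfrac13F(U,q)^3,\qquad F(U,q)=\int_0^Udy\ \varphi\big(q(1-2y)^{-\epsilon/2}\big).\tag{23}$$

### B. Long-range fixed points

The correlator $R'''(u)=u^\eta$ describes a fractional Brownian force. It is scale invariant, with roughness exponent $\zeta=\epsilon/(1-\eta)$. We expand in $\eta$, in the spirit of the expansion in the Hurst index of [15]. To first order $\eta\epsilon=\zeta-\epsilon$, and
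$$r'''=\eta\ln u=\eta\int_0^\infty\frac{dq}q\,(e^{-q}-e^{-qu}).$$

A term proportional to $U^3$ in $\delta\Phi$ only changes the unit of size. We fix it by $S_m=\langle S^2\rangle/2\langle S\rangle=1$, where $S$ now denotes the total size. Differentiating (23) in $\lambda$ gives
$$Z=\lambda+Z^2-\eta\,g(Z)+O(\eta^2),$$
$$g(Z)=\int_0^\infty\frac{dq}q\Big[F(Z,q)^2\,\varphi\big(q(1-2Z)^{-\epsilon/2}\big)-Z^2\varphi(q)^3\Big].\tag{24}$$
This holds to all orders in $\epsilon$.

*Limit $\epsilon\to0$.* Expanding the arguments of $\varphi$, and using $\int_0^\infty\varphi^2\varphi'\,dq=-1/3$, we find
$$g\simeq\frac\epsilon6\big[Z(3Z-1)\ln(1-2Z)-2Z^2\big].\tag{25}$$
This is the self-consistent equation of [1], whose parameter is $\alpha=(\zeta-\epsilon)/3$.

*Moments.* The Taylor series of (24) begins
$$g=-\tfrac23\epsilon Z^3-\big(\tfrac59\epsilon+\tfrac5{12}\epsilon^2J\big)Z^4+\dots,\qquad J=\int_0^\infty dq\ q\,\varphi\,\varphi'^2.$$
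To first order in $\zeta-\epsilon$ it follows that
$$\frac{\langle S^3\rangle\langle S\rangle}{\langle S^2\rangle^2}=3+(\zeta-\epsilon),\qquad\frac{\langle S^4\rangle\langle S^2\rangle}{\langle S^3\rangle^2}=\frac53+(\zeta-\epsilon)\Big(\frac5{27}+\frac{5\epsilon J}{36}\Big).$$
The first ratio receives no higher-loop correction at this order. The second does; for instance $J=17/6-4\ln2$ in $d=0$.

*Small avalanches.* For $Z\to-\infty$ the bracket in (24) tends to $Z^2$ in the range $1\ll q\ll|Z|^{\epsilon/2}$. Hence $g\simeq\frac\epsilon2Z^2\ln|Z|$. Writing $|Z|\sim|\lambda|^{\tau-1}$ gives
$$\tau=\frac32+\frac{\zeta-\epsilon}8+O(\eta^2).$$
This is the Narayan–Fisher relation $\tau=2-2/(d+\zeta)$ [16], to first order in $\eta$ and to all loop orders.

*Large avalanches.* For $Z\to1/2$ the bracket tends to $-1/4$ in the range $(1-2Z)^{\epsilon/2}\ll q\ll1$. Hence
$$g\simeq\frac\epsilon8\ln(1-2Z),$$
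whereas (25) gives the coefficient $\epsilon/24$. The limits $\epsilon\to0$ and $Z\to1/2$ do not commute.

The leading singularity of the correction to $Z$ is thus
$$\delta Z\simeq-\frac{\zeta-\epsilon}{16}\,\frac{\ln(1-4\lambda)}{\sqrt{1-4\lambda}}.$$
Let $p_{\rm MF}(s)=s^{-3/2}e^{-s/4}/2\sqrt\pi$ be the mean-field distribution of $s=S/S_m$. Inverting the Laplace transform gives
$$\frac{\delta p(s)}{p_{\rm MF}(s)}\simeq\frac{\zeta-\epsilon}{16}\,s\ln s\qquad(s\to\infty).\tag{26}$$
The 1-loop cutoff exponent $\delta=1+(\epsilon-\zeta)/12$ of [1–3] corresponds to the coefficient $(\zeta-\epsilon)/48$. That value applies only while $\epsilon\ln s\ll1$. Equation (26) concerns the first-order term, and we do not claim that it exponentiates.

### C. Stability of the BFM

Let $r'''=\sum_jc_je^{-q_ju}$ be a short-ranged perturbation, fixed in microscopic units. In the units of (23), $q_j$ becomes $q_jm^{-\epsilon}$. Since $\varphi(\infty)=0$, the correction vanishes as $m\to0$. The BFM is therefore linearly stable against these perturbations in every $d<4$.

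The rate follows from the behavior of $Y$ at large $q$. In the range $q^{-1/\epsilon}\ll|y|\ll1$ it approaches the singular solution $2\epsilon/|y|^2$. Integrating over $y$,
$$\varphi(q)\sim\begin{cases}q^{-1},&2<d<4,\\ q^{-1}\ln q,&d=2,\\ q^{-2/\epsilon},&d<2.\end{cases}$$
For generic $c_j$ the correction (23) then decays as $m^\omega$, with
$$\omega=3\min(2,\,4-d),\tag{27}$$
and an additional factor $\ln^3(1/m)$ at $d=2$. The leading short-ranged 1-loop eigenvalue $3\epsilon$ found in [1] is thus exact down to $d=2$, and saturates below.

## VI. Conclusion

Equation (5) expresses every order of the static avalanche measure, including its spatial structure, through the mean-field action and one explicit volume polynomial. It is proved for a finite lattice. For Gaussian disorder it gives the zero-temperature loop expansion with no prescription needed at the cusp. Its first term already sums infinitely many loops, and yields Eqs. (24), (26) and (27).

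Two limitations remain. The proven radius of convergence shrinks with the volume and with $a$, so the continuum statements hold order by order only. Also, $\zeta-\epsilon$ is not small at fixed $d$ for random-bond or random-field disorder, so there (24) is an extrapolation. For those classes the controlled result is the loop expansion generated by (20). We have not carried out its integrals at their fixed points.

## Appendix A: An identity for polyhedra

Birkhoff factorizations of exponential sums and integrals over cones appear, for another purpose, in [17]. The identity needed here has a direct proof.

Let $z$ be submodular and $\beta>0$. Set
$$\Pi_A=\{y\in\mathbb R^A:\ y(B)\le z_B\text{ for all }B\subset A\},\qquad I_A=\int_{\Pi_A}e^{y(A)/\beta}\,dy.$$
Lowering $z_A$ alone preserves submodularity. The slice $y(A)=z_A-s$ therefore has volume (4), with $z_A$ replaced by $z_A-s$. Integrating this polynomial against $e^{-s/\beta}$ gives
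$$I_A=e^{z_A/\beta}\,p_A(\beta;z),\qquad p_A=\beta\,\mathrm{Vol}_A(z)+O(\beta^2),$$
where $p_A$ is a polynomial in $\beta$ and $z$.

Suppose in addition that $z_B$ increases with $B$. Then $y\in\Pi_A$ if and only if its positive part lies in $\Pi_A$. Decomposing according to the set $B$ of positive coordinates,
$$I_A=\sum_{B\subset A}\beta^{|A\setminus B|}\,\tilde I_B,\qquad\tilde I_B=\int_{\Pi_B\cap\mathbb R_+^B}e^{y(B)/\beta}\,dy.$$
The last region is bounded, so $\tilde I_B$ is entire in $1/\beta$. Möbius inversion gives
$$\tilde I_A=\sum_{B\subset A}(-\beta)^{|A\setminus B|}\,e^{z_B/\beta}\,p_B(\beta;z).$$

On the right, the coefficient of each positive power of $\beta$ is a polynomial in $z$. It vanishes on an open set, for example near $z_B=\sqrt{|B|}$. It therefore vanishes identically. Replacing $\beta$ by $-\beta$ proves (18).

## Appendix B: Calculation of $\Omega_1$ and $\Omega_2$

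For the full set $A$ we have $z_B=z_{A\setminus B}$ and $z_A=0$. The second polytope in (V3) is then the reflection of the one attached to $A\setminus B$, so
$$\partial\mathrm{Vol}_A/\partial z_B=\mathrm{Vol}_B\,\mathrm{Vol}_{A\setminus B}.$$
We also use $\partial/\partial D_T=\sum_{T'\supset T}\partial/\partial\Phi_{T'}$.

Two elements taken from pairs $i\ne j$ give a segment of length $-D_{ij}$. For $n=1$, four sets cut both pairs, so $\partial\mathrm{Vol}_4/\partial D_{01}=4D_{01}^2$. The volume vanishes at $D_{01}=0$ by (V2). This gives (21).

For $n=2$, three elements taken from different pairs give a triangle with its corners cut off. Its area is
$$\Theta=\tfrac12\Big[(s_1+2D)^2-\sum_{i<j}(D_{ij}+D)^2\Big]=s_2+s_1D+\tfrac12D^2.$$

Let $\Xi$ be the volume for one element of pair $0$, one of pair $1$, and both elements of pair $2$. Property (V3) gives
$$\partial_D\Xi=2\Theta,\qquad\partial_{D_{02}}\Xi=2\Theta-2D_{02}(D_{12}+D),$$
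and the same with $0\leftrightarrow1$. By (V2), $\Xi=0$ when $D_{02}=D_{12}=D=0$. Hence
$$\Xi=D_{01}(D_{02}+D_{12})^2+2s_2D+s_1D^2+\tfrac13D^3.$$

In the full set, eight subsets cut all three pairs, and eight cut exactly the pairs $0$ and $1$. Therefore $\Omega_2=\mathrm{Vol}_6/8$ obeys
$$\partial_D\Omega_2=\Theta^2,\qquad\partial_{D_{01}}\Omega_2=\Theta^2-D_{01}\Xi,$$
and the equations obtained by permuting the pairs. It vanishes at the origin by (V2). The polynomial (22) is the solution.

## Appendix C: Comparison with the 2-loop field theory

For uniform $\lambda$, the cubic term of $\Phi_W$ is $N\sigma_R\lambda^3/3m^6$, where $\sigma_R=m^4S_m$ is the renormalized cusp. At order $\lambda^3$, Eq. (22) reduces to
$$\Omega_2=\tfrac13D_{12}^2\big[(D_{01}+D_{02}+D)^3-D_{01}^3-D_{02}^3\big].$$

Define
$$I_1=\sum_yG_{xy}^2,\qquad I_A=\sum_{y,y'}G_{xy}G_{yy'}G_{y'x}^2.$$
Put the vertices at $x$ and $y$, and treat $\lambda_1,\lambda_2$ as scalars. Iterating $MU-\sigma U^2=\lambda$ gives, to first order in the uniform source,
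$$\begin{aligned}
m^2D_{01}/\lambda&=\lambda_1+\sigma I_1\lambda_1^2+2\sigma^2I_A\lambda_1^3+\dots,\\
m^2(D_{01}+D_{02}+D)/\lambda&=\lambda_1+\lambda_2+\sigma\sum_{y'}(\lambda_1G_{y'x}+\lambda_2G_{y'y})^2+\dots
\end{aligned}$$
In the same way,
$$D_{12}=\lambda_1\lambda_2G_{xy}+\sigma\sum_{y'}\big(\lambda_1^2\lambda_2G_{y'x}^2G_{y'y}+\lambda_1\lambda_2^2G_{y'x}G_{y'y}^2\big)+\dots$$

A vertex $R_k$ selects the coefficient of $\lambda_i^k$. Up to two loops,
$$\sigma_R=\sigma+3\sigma R_4I_1+\sigma^2R_5\,(3I_1^2+6I_A)+\sigma R_4^2\,(3I_1^2+12I_A).\tag{28}$$

With $\mathsf R''=R''(u)-R''(0)$, the static correction to the disorder in [9] is, up to a constant,
$$\delta R=\tfrac12I_1\,\mathsf R''^2+\tfrac12I_1^2\,\mathsf R''^2R''''+I_A\,\mathsf R''\big[R'''^2-R'''(0^+)^2\big].$$
Its third derivative at $0^+$ reproduces (28). Without the anomalous term $R'''(0^+)^2$, the coefficient $6$ would be $7$.
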